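\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\Soc}{Soc}

\title{A Short Proof that the 2-ary Pebble Game Identifies\\
Groups without Abelian Normal Subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Grochow and Levet proved that Hella's $2$-ary bijective pebble game identifies every
finite group without Abelian normal subgroups, with a bounded number of pebbles and
rounds. Their bounds were $9$ pebbles and $O(1)$ rounds (GandALF 2023), and later $7$
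pebbles and $7$ rounds (\emph{Log.\ Methods Comput.\ Sci.}, 2025).

We give a one-page proof, in which Spoiler needs $4$ pebbles and $2$ rounds. The key
fact is that two fixed elements, together with one further element, generate a
subgroup containing any two prescribed simple factors of the socle. Once the two
fixed elements are pebbled, Duplicator's next bijection either is an isomorphism or
loses at once. The proof has no case analysis and uses no information about the
structure of the second group.
\end{abstract}

\section{Introduction}

Pebble games measure how hard it is to describe a finite structure up to isomorphism.
In Hella's $q$-ary bijective game \cite{Hella89,Hella96}, Duplicator commits to a
bijection between two structures, and Spoiler tests it on up to $q$ elements of his
choice. The game characterizes first-order logic with generalized quantifiers of arity
$q$. For $q=1$ it has the same power as counting logic and the Weisfeiler--Leman (WL)
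algorithm \cite{IL90,CFI,Hella96}.

For groups, $q=3$ is trivial: if Duplicator's bijection is not an isomorphism, Spoiler
pebbles a triple $(g,h,gh)$ on which it fails. With $q=2$ he cannot test a product
directly. Nevertheless, Grochow and Levet \cite{GL23,GL25} showed that boundedly many
pebbles and rounds of the $2$-ary game identify every \emph{semisimple} (or
Fitting-free) group, that is, every finite group with no nontrivial Abelian normal
subgroup.

\medskip\noindent\textbf{Main Results.}
We give a short proof of their theorem, with smaller constants. The game has two
standard winning conditions, Versions I and II, which we recall in
Section~\ref{sec:prelim}.

\begin{theorem}\label{thm:main}
Let $G$ be a finite semisimple group, and let $H$ be any group not isomorphic to $G$.
Then Spoiler wins the $2$-ary bijective pebble game on $G$ and $H$
\begin{enumerate}
\item[(a)] with $4$ pebbles and $2$ rounds in Version II, and
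\item[(b)] with $6$ pebbles and $3$ rounds in Version I.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:main} implies both the bound of $9$ pebbles and $O(1)$ rounds in
\cite[Thm.~1.1]{GL23} and the bound of $7$ pebbles and $7$ rounds in \cite{GL25}. These
two papers count slightly differently; see Remark~\ref{rem:convention}. We also recover
their stronger conclusion that Spoiler can force Duplicator to play isomorphisms.

The earlier proof \cite[\S4]{GL23}, given in full in \cite{GL25}, is a sequence of
pebbling strategies. Spoiler first forces $H$ to be semisimple. He then forces
Duplicator to match up the simple factors of the socles, to preserve the number of
nontrivial coordinates of each socle element, to be an isomorphism on the socle, and to
respect the permutation action on the factors. A three-case analysis finishes the
argument.

We keep their opening move and replace the rest with one observation. Let $x_i,y_i$
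generate the $i$th simple factor $S_i$ of the socle, and put $x=\prod_i x_i$ and
$y=\prod_i y_i$. Then $\langle x,y,x_iy_j\rangle$ contains both $S_i$ and $S_j$. So when
$x$ and $y$ are pebbled, a single pebble on $x_iy_j$ accounts for both $s\in S_i$ and
$t\in S_j$. The ternary relation $gsg^{-1}=t$ can therefore be tested with a pair of
pebbles, and this relation determines the multiplication of $G$.

\medskip\noindent\textbf{Further Related Work.}
Several ingredients of our proof come from earlier work. The idea of pebbling $x$ and
$y$ is due to Grochow and Levet, who also pebble products of elements from two
different factors \cite[Lemmas 4.10 and 4.11]{GL23}. Lemma~\ref{lem:versions}, which
passes from Version II to Version I, is the content of their \cite[Thm.~3.7]{GL23}; we
include a proof. Recovering a semisimple group from its action on the socle is
classical. It underlies the isomorphism tests of Cannon and Holt \cite{CH03} and of
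Babai, Codenotti, Grochow, and Qiao \cite[Lemma~3.1]{BCGQ}, and the polynomial-time test
of \cite{BCQ}.

Versions I and II were introduced, for $q=1$, by Brachter and Schweitzer \cite{BS20}.
In that setting, Brachter \cite{Brachter} showed that semisimple groups of order $n$
have WL-dimension $O(\log\log n)$. Grochow, Johnson, and Levet \cite{GJL} obtained the
same bound without counting.

\section{Preliminaries}\label{sec:prelim}

We write $[g,h]=ghg^{-1}h^{-1}$. The game is played on a finite group $G$ and a group
$H$. If $|G|\ne|H|$, Spoiler wins before play begins. Otherwise he has a supply of
\emph{pebbles}, each consisting of one marker for $G$ and one for $H$, and a round of
the $2$-ary game consists of four steps.
\begin{enumerate}
\item Spoiler picks up one or two pebbles.
\item Duplicator chooses a bijection $f\colon G\to H$.
\item For each pebble in hand, Spoiler chooses $g\in G$ and places its markers on $g$
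and $f(g)$.
\item The winning condition is checked.
\end{enumerate}

\begin{definition}
A correspondence $(g_1,\dots,g_k)\mapsto(h_1,\dots,h_k)$ from $G$ to $H$ is a
\emph{partial isomorphism} if $g_i=g_j\Leftrightarrow h_i=h_j$ and
$g_ig_j=g_\ell\Leftrightarrow h_ih_j=h_\ell$ for all $i,j,\ell$. It is a \emph{marked
isomorphism} if it extends to an isomorphism
$\langle g_1,\dots,g_k\rangle\to\langle h_1,\dots,h_k\rangle$.
\end{definition}

Spoiler wins \emph{Version I} when the pebbled correspondence is not a partial
isomorphism. He wins \emph{Version II} when it is not a marked isomorphism.

\begin{remark}\label{rem:convention}
We check the winning condition at the end of a round, as in \cite{GL25}. In \cite{GL23}
it is checked just after Spoiler picks up his pebbles. A strategy for our convention
also works for that one if Spoiler keeps two spare pebbles and picks them up in one
extra round. Under the convention of \cite{GL23}, Theorem~\ref{thm:main} thus gives $6$
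pebbles and $3$ rounds in Version II, and $8$ pebbles and $4$ rounds in Version I.
\end{remark}

The next lemma is needed only for Theorem~\ref{thm:main}(b).

\begin{lemma}[{cf.\ \cite[Thm.~3.7]{GL23}}]\label{lem:versions}
If the pebbled correspondence $(g_1,\dots,g_k)\mapsto(h_1,\dots,h_k)$ is not a marked
isomorphism, then Spoiler wins Version I with two more pebbles and one more round.
\end{lemma}

\begin{proof}
Spoiler picks up two new pebbles, and Duplicator chooses $f$. Suppose that
$f(wg_i)=f(w)h_i$ for all $w\in G$ and all $i$. By induction on $\ell$, the injective map
$a\mapsto f(1)^{-1}f(a)$ sends each product $g_{i_1}\cdots g_{i_\ell}$ to
$h_{i_1}\cdots h_{i_\ell}$. As the groups are finite, it restricts to an isomorphism
$\langle g_1,\dots,g_k\rangle\to\langle h_1,\dots,h_k\rangle$ with $g_i\mapsto h_i$,
contrary to hypothesis. Hence $f(wg_i)\ne f(w)h_i$ for some $w$ and $i$, and Spoiler
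wins by pebbling $w$ and $wg_i$.
\end{proof}

\section{Descriptive Complexity of Semisimple Groups}

\subsection{Preliminaries}

Throughout this section, $G$ is a finite semisimple group. Its socle $\Soc(G)$ is the
subgroup generated by its minimal normal subgroups. We use three standard facts; for
the first two, see \cite[\S3.3]{Robinson}.
\begin{enumerate}
\item[(F1)] $\Soc(G)=S_1\times\dots\times S_m$, where the $S_i$ are non-Abelian simple
groups that are permuted by conjugation in $G$.
\item[(F2)] The centralizer of $\Soc(G)$ in $G$ is trivial. (Otherwise it contains a
minimal normal subgroup of $G$, which lies in the socle and so is Abelian.)
\item[(F3)] Every finite simple group is generated by two elements
\cite{Steinberg,AG84}.
\end{enumerate}
As in \cite{GL23,GL25}, the Classification of Finite Simple Groups enters the proof
only through (F3). Choose $x_i,y_i$ with $S_i=\langle x_i,y_i\rangle$, and set
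\[
x=x_1\cdots x_m,\qquad y=y_1\cdots y_m .
\]
Distinct factors commute, so conjugation by $x$ and by $y$ acts on $S_i$ as conjugation
by $x_i$ and by $y_i$, respectively. In particular, $x$ commutes with every $x_i$, and
$y$ commutes with every $y_i$.

\subsection{Main Results}

We first show that one element can stand in for two factors.

\begin{lemma}[Two-Factor Lemma]\label{lem:two}
Let $1\le i,j\le m$, not necessarily distinct, and let $u=x_iy_j$. Then
$K=\langle x,y,u\rangle$ contains $S_i$ and $S_j$.
\end{lemma}

\begin{proof}
For each $\ell$, the subgroup $K\cap S_\ell$ is normalized by $x$ and $y$, hence by
$x_\ell$ and $y_\ell$. It is therefore normal in the simple group $S_\ell$, and so is
either trivial or all of $S_\ell$. Since $y_j$ commutes with $y$ and $x_i$ commutes with
$x$, we have
\[
[u,y]=[x_i,y]=[x_i,y_i]\in K\cap S_i,
\qquad
[u^{-1},x]=[y_j^{-1},x]=[y_j^{-1},x_j]\in K\cap S_j .
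\]
Both elements are nontrivial, because $S_i$ and $S_j$ are non-Abelian.
\end{proof}

It follows that a bijection which passes every test on pairs is an isomorphism.

\begin{proposition}\label{prop:rigid}
Let $H$ be a group, let $x',y'\in H$, and let $f\colon G\to H$ be a bijection. Suppose
that
\[
(x,y,u,v)\mapsto(x',y',f(u),f(v))
\]
is a marked isomorphism for all $u,v\in G$. Then $f$ is an isomorphism.
\end{proposition}

\begin{proof}
Let $\varphi_{u,v}$ be the isomorphism on $\langle x,y,u,v\rangle$ that extends the
displayed correspondence. The homomorphisms $\varphi_{u,v}$ and $\varphi_{u,a}$ agree on
$x$, $y$, and $u$. Therefore
\begin{equation}\label{eq:agree}
\varphi_{u,v}(a)=\varphi_{u,a}(a)=f(a)
\qquad\text{for all } a\in\langle x,y,u\rangle .
\end{equation}

Let $\Omega=S_1\cup\dots\cup S_m$, and take $g\in G$ and $s\in\Omega$. By (F1), also
$gsg^{-1}\in\Omega$. Lemma~\ref{lem:two} provides an element $u$ such that
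$\langle x,y,u\rangle$ contains both $s$ and $gsg^{-1}$. The homomorphism
$\varphi_{u,g}$ agrees with $f$ on these two elements by \eqref{eq:agree}, and on $g$ by
definition. Hence
\begin{equation}\label{eq:conj}
f(gsg^{-1})=f(g)f(s)f(g)^{-1}
\qquad\text{for all } g\in G,\ s\in\Omega .
\end{equation}

Now let $g,h\in G$. As $f$ is surjective, $f(g)f(h)=f(k)$ for some $k\in G$. For every
$s\in\Omega$, three applications of \eqref{eq:conj} give
\[
f(ksk^{-1})
=f(g)f(h)f(s)f(h)^{-1}f(g)^{-1}
=f(g)f(hsh^{-1})f(g)^{-1}
=f(ghsh^{-1}g^{-1}).
\]
As $f$ is injective, $k^{-1}gh$ centralizes $\Omega$, which generates $\Soc(G)$. By (F2)
we get $k=gh$, that is, $f(gh)=f(g)f(h)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $|G|=|H|$. In the first round Spoiler pebbles $x$ and $y$. Let
$x',y'$ be the corresponding elements of $H$. In the second round he picks up two new
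pebbles, and Duplicator chooses a bijection $f$. Since $f$ is not an isomorphism,
Proposition~\ref{prop:rigid} gives $u,v\in G$ for which
$(x,y,u,v)\mapsto(x',y',f(u),f(v))$ is not a marked isomorphism. Spoiler pebbles $u$ and
$v$. This proves (a), and (b) follows from Lemma~\ref{lem:versions}.
\end{proof}

The same argument applies when $G\cong H$. In any round of Version II in which $x$ and
$y$ are pebbled and Spoiler holds two other pebbles, Duplicator must choose an
isomorphism or lose in that round.

\begin{remark}[Three pebbles]\label{rem:three}
A stronger generation theorem makes $y$ unnecessary. Guralnick and Kantor \cite{GK00}
proved that every non-Abelian finite simple group $S$ has a conjugacy class $C$ such
that each nontrivial element of $S$ generates $S$ together with some member of $C$.
Choose $x_i$ in such a class of $S_i$, and let $x=x_1\cdots x_m$. After conjugating, we
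see that every nontrivial conjugacy class of $S_i$ contains an element $a$ with
$\langle x_i,a\rangle=S_i$. For such an $a$, any subgroup $K$ containing $x$ and $a$
contains $S_i$, because $K\cap S_i$ is nontrivial and is normalized by $x_i$ and $a$.

If $i=j$, take $u$ to be any such $a$. If $i\ne j$, choose such elements $a\in S_i$ and
$b\in S_j$ of distinct prime orders, which is possible as $|S_j|$ is not a prime power,
and take $u=ab$. Then $a,b\in\langle u\rangle$. In both cases $\langle x,u\rangle$
contains $S_i$ and $S_j$, and the proof of Proposition~\ref{prop:rigid} goes through
with $y$ and $y'$ deleted. So $3$ pebbles and $2$ rounds suffice in Version II, and $5$
pebbles and $3$ rounds suffice in Version I.
\end{remark}

\section{Conclusion}

After one opening move, two pebbles suffice to test any instance of the conjugation
action of a semisimple group on the simple factors of its socle. This alone forces
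Duplicator to play an isomorphism. We close with two questions.

By Remark~\ref{rem:three}, three pebbles suffice in Version II. Whether two suffice is
a question in group theory.

\begin{question}
Let $G$ be semisimple, and let $f\colon G\to H$ be a bijection such that
$(u,v)\mapsto(f(u),f(v))$ is a marked isomorphism for all $u,v\in G$. Must $G$ and $H$
be isomorphic?
\end{question}

Our proof relies on a single bijection controlling both $u$ and $g$. In the $1$-ary game
Duplicator may change her bijection between these two placements, so the argument does
not address the following question of Grochow and Levet \cite{GL23}.

\begin{question}
Is the ordinary WL-dimension of semisimple groups bounded?
\end{question}

\end{document}
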